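\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\supp}{supp}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathscr{F}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Local extinction in parabolic SPDEs with stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of the heat equation on $\R^d$ with noise term $u^\gamma\dot L$, where $\dot L$ is a one-sided stable white noise of index $\alpha\in(1,2)$. Hughes asked for which $\gamma$ the solutions have compact support, and gave a partial answer. We answer the question for all the parameters for which Mytnik constructed solutions. The support is compact if $\gamma<1$, and it is all of $\R^d$ at every positive time if $\gamma\ge1$. For $\gamma<1$ we also show that the solution dies out, we find the exact order of the tails of its lifetime and its range, and we compute the initial speed of its support. The proofs combine the martingale property of the mass with an interpolation argument. They use no uniqueness, duality, or continuity of the density.
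\end{abstract}

\section{Introduction, background, and main results}

Let $u=u(t,x)$ be a nonnegative solution of the stochastic PDE
\begin{equation}\label{SHE}
	\partial_t u=\Delta u+u^\gamma\dot L\quad\text{on }(0,\infty)\times\R^d,\qquad u_0=\mu.
\end{equation}
Here $\dot L$ is a centered $\alpha$-stable space-time white noise without negative jumps, and $\mu$ is a nonrandom measure of total mass $m\in(0,\infty)$. We assume throughout that
\begin{equation}\label{range}
	1<\alpha<2,\qquad \alpha<1+\frac2d,\qquad 0<\alpha\gamma<1+\frac2d.
\end{equation}
These are the conditions under which Mytnik \cite{Mytnik} constructed weak solutions; the definition is in \S\ref{sec:weak}. Our results hold for every weak solution. We write $u_t$ for the solution at time $t$, viewed as a measure, and define the \emph{lifetime} and the \emph{range} by
\[
	\zeta:=\sup\{t\ge0:\ u_t\ne0\},\qquad
	R_t:=\sup\Big\{|x|:\ x\in\bigcup_{s\le t}\supp u_s\Big\},\qquad R_\infty:=\sup_{t>0}R_t.
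\]
A solution has the \emph{compact support property} if $R_t<\infty$ a.s.\ for every $t$.

For Gaussian space-time white noise in dimension one, the threshold for this property is classical. Compactly supported data lead to compact support if $\gamma<1$, by the work of Iscoe \cite{Iscoe}, Shiga \cite{Shiga}, Mueller and Perkins \cite{MP92}, and Krylov \cite{Krylov}. Mueller \cite{Mueller} proved strict positivity for $\gamma\ge1$. Recent work on Gaussian noise treats spatial correlations \cite{HKY23}, coefficients that are not powers \cite{HKY24}, the instantaneous shrinking of supports \cite{HKY26}, and irregular drifts \cite{MW}.

Less is known about \eqref{SHE}. If $\gamma=1/\alpha$, then $u$ is the density of a super-Brownian motion with stable branching, whose support can be studied through a nonlinear PDE; see \cite{DV}. Even then the density is locally unbounded in space-time \cite{MP03}, so arguments that rely on a modulus of continuity are not available. Hughes \cite{Hughes} asked for which $\gamma$ the solutions of \eqref{SHE} have compact support. He proved that they do when
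\begin{equation}\label{Hughes}
	d=1\text{ and }2-\alpha<\gamma<1,\qquad\text{or}\qquad d\ge2\text{ and }1/\alpha\le\gamma<1.
\end{equation}
Both intervals shrink to nothing as $\alpha\downarrow1$, and we know of no later improvement. In the other direction, positivity has been studied in the linear case $\gamma=1$, in connection with directed polymers \cite{BL}. Our first theorem answers the question under \eqref{range}.

\begin{theorem}\label{th:main}
\begin{enumerate}
	\item If $\gamma<1$, then with probability one $\zeta<\infty$ and $\bigcup_{s\ge t}\supp u_s$ is bounded for every $t>0$. If in addition $\mu$ has compact support, then $R_\infty<\infty$ a.s.
	\item If $\gamma\ge1$, then with probability one $\supp u_t=\R^d$ for every $t>0$.
\end{enumerate}
\end{theorem}

A heuristic explains the threshold and suggests more. Suppose that a mass $M$ is spread over a ball of radius $r$. It stays there for a time of order $r^2$, during which the noise changes it by about
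\[
	\Big(\iint u^{\alpha\gamma}\Big)^{1/\alpha}\approx\big(r^{d+2}(Mr^{-d})^{\alpha\gamma}\big)^{1/\alpha}.
\]
If $\gamma<1$, this exceeds $M$ when $M<r^\kappa$, where
\begin{equation}\label{kappa}
	\kappa:=\frac{d+2-\alpha\gamma d}{\alpha(1-\gamma)}.
\end{equation}
So a population should need mass $r^\kappa$ in order to travel a distance $r$ or to live for a time $r^2$. A positive martingale that starts from $m$ reaches $r^\kappa$ with probability about $mr^{-\kappa}$. The next result confirms this prediction up to constants.

\begin{theorem}\label{th:tails}
Let $\gamma<1$. There are constants $c,C>0$, depending only on $(\alpha,\gamma,d)$, such that if $r>0$ and $\supp\mu\subset\{|x|\le r/2\}$, then both $\P\{\zeta>r^2\}$ and $\P\{R_\infty>r\}$ lie between
\[
	c\min(1,mr^{-\kappa})\qquad\text{and}\qquad Cmr^{-\kappa}.
\]
The upper bound for $\P\{\zeta>r^2\}$ holds for every finite $\mu$.
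\end{theorem}

The same exponent determines the initial speed of the support, this time with the exact constant.

\begin{theorem}[Small-time regime]\label{th:speed}
If $\gamma<1$ and $\mu=m\delta_0$, then
\[
	\lim_{t\downarrow0}\frac{R_t}{\sqrt{t\log(1/t)}}=\sqrt{2\kappa}\qquad\text{a.s.}
\]
\end{theorem}

When $\gamma=1/\alpha$ we have $\kappa=2/(\alpha-1)$, the exponent that is familiar from superprocesses; see \cite{DIP,DV} for results of this type. For other $\gamma$, Theorems \ref{th:tails} and \ref{th:speed} appear to be new even in the range \eqref{Hughes}. They also hold for Gaussian white noise; see Remark \ref{rm:Gauss}.

Our method comes from the work of Khoshnevisan, Kim, Mueller, and Shiu \cite{KKMS} on the decay of a Gaussian SPDE on a torus. They observe that the total mass is a positive martingale with large quadratic variation, and so it must become small. They then pass from the $L^1$ norm to the supremum by an interpolation inequality. We localize both steps, and replace the supremum by a space-time $L^q$ norm with $\alpha<q<1+2/d$. Positivity of the mass bounds $\iint u^{\alpha\gamma}$ on a cylinder in terms of $\iint u$ on a larger one (Proposition \ref{pr:localmass}). Interpolation bounds $\iint u$ on a smaller cylinder in terms of $\iint u^{\alpha\gamma}$ (Proposition \ref{pr:local}). The second step is what allows $\alpha\gamma<1$ in every dimension. When $\gamma<1$ the two steps together give a contraction, which we iterate.

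The idea of alternating between mass and noise on shrinking domains is Krylov's \cite{Krylov}, and it is also the basis of \cite{Hughes}. The use of nested cylinders goes back to De Giorgi; see \cite{HWW} for a stochastic version. For $\gamma\ge1$ we use Mueller's sequence of stopping times \cite{Mueller}, as in \cite[\S7]{KKMS}, but we apply it to a weighted mass instead of the infimum. This avoids the comparison principle.

We end the Introduction with some notation. The open ball with center $x$ and radius $r$ is $B(x,r)$. We write $\<\mu,\varphi\>:=\int\varphi\,\d\mu$,
\[
	p_t(x):=(4\pi t)^{-d/2}\e^{-|x|^2/(4t)},\qquad P_t\mu:=p_t*\mu.
\]
Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $(\alpha,\gamma,d)$ and may change from line to line. We fix an exponent $q$ with
\begin{equation}\label{q}
	\max(\alpha,\alpha\gamma)<q<1+\frac2d.
\end{equation}

\section{The weak solution}\label{sec:weak}

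We work on a probability space with a filtration $(\cF_t)$ that satisfies the usual conditions. Let $\Pi$ be an $(\cF_t)$-Poisson random measure on $(0,\infty)\times\R^d\times(0,\infty)$ with intensity $\d s\,\d y\,z^{-1-\alpha}\d z$. Another normalization would only change our constants $c$ and $C$. Let $\widetilde\Pi$ be the compensated measure, and set $L(\d s\,\d y):=\int z\,\widetilde\Pi(\d s\,\d y\,\d z)$.

An \emph{integrand} is a predictable field $f\ge0$ whose \emph{clock}
\[
	[f]_t:=\int_0^t\!\int_{\R^d} f(s,y)^\alpha\,\d y\,\d s
\]
is a.s.\ finite for every $t$. The integral $(f\cdot L)_t:=\int_{(0,t]\times\R^d}f\,\d L$ is then a c\`adl\`ag local martingale without negative jumps. Signed fields are integrated by linearity. An atom $(s_i,y_i,z_i)$ of $\Pi$ produces a jump of size $w_i:=z_if(s_i,y_i)$. By the compensation formula and a change of variables,
\begin{equation}\label{comp}
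	\E\sum_{s_i\le\tau,\ w_i>0}F(w_i)=\E[f]_\tau\int_0^\infty F(w)\,w^{-1-\alpha}\,\d w
\end{equation}
for all stopping times $\tau$ and measurable $F\ge0$. We use jointly measurable versions of integrals that depend on a parameter.

A \emph{weak solution} of \eqref{SHE} consists of a predictable field $u\ge0$ and an adapted, weakly c\`adl\`ag process $(u_t)_{t\ge0}$ of finite measures with $u_0=\mu$. We require that a.s.\ $u_t(\d x)=u(t,x)\,\d x$ for almost every $t$, that $u^{\alpha\gamma}$ is a.s.\ integrable over bounded sets, and that
\begin{equation}\label{weak}
	\<u_t,\psi_t\>=\<\mu,\psi_0\>+\int_0^t\<u_s,(\partial_s+\Delta)\psi_s\>\,\d s+(\psi u^\gamma\cdot L)_t\qquad[t\ge0]
\end{equation}
for every $\psi\in C_c^\infty(\R^d)$ that does not depend on time. Riemann sums extend \eqref{weak} to $\psi\in C^\infty_c([0,T]\times\R^d)$ and $t\le T$.

The class of solutions is invariant under spatial translations. If $\gamma<1$, it is also invariant under the scaling
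\begin{equation}\label{scale}
	u(t,x)\ \longmapsto\ r^{d-\kappa}u(r^2t,rx),\qquad \mu(A)\ \longmapsto\ r^{-\kappa}\mu(rA).
\end{equation}
Indeed, the map $(s,y,z)\mapsto(s/r^2,y/r,zr^{-(d+2)/\alpha})$ preserves the intensity of $\Pi$, and \eqref{kappa} says that $\kappa=(d+2)/\alpha+\gamma(\kappa-d)$.

We need one upper bound for stochastic integrals. It is an $L^q$-valued form of a well-known weak-type inequality \cite{GM}.

\begin{lemma}\label{lem:upper}
Let $(S,\varrho)$ be a $\sigma$-finite measure space and $f$ an integrand. Let $k(s,y;\xi)\ge0$ be jointly measurable, and predictable and bounded for each $\xi\in S$. Suppose that $\|k(s,y;\cdot)\|_{L^q(\varrho)}\le K$ for a constant $K>0$. Then $N(\xi):=(k(\cdot\,;\xi)f\cdot L)_\infty$ satisfies
\[
	\P\{\|N\|_{L^q(\varrho)}>K\lambda\}\le C\lambda^{-\alpha}\E[f]_\infty\qquad\text{for all $\lambda>0$},
\]
where we assume that $\E[f]_\infty<\infty$.
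\end{lemma}

\begin{proof}
We may assume that $K=1$. Put $k_i:=k(s_i,y_i;\cdot)$ and write $N=N'+N''$, where $N'$ is the compensated sum over the atoms with $w_i\le\lambda$, and $N''$ is the compensated sum over the others. By Minkowski's inequality,
\[
	\|N''\|_{L^q}\le\sum_{w_i>\lambda}w_i+\frac{\lambda^{1-\alpha}}{\alpha-1}[f]_\infty.
\]
By \eqref{comp} the right side has mean $C\lambda^{1-\alpha}\E[f]_\infty$. Markov's inequality gives the required bound for $\P\{\|N''\|_{L^q}>\lambda/2\}$.

Let $\ell:=\min(q,2)>\alpha$ and $V_t:=\sum_{s_i\le t,\,w_i\le\lambda}w_i^\ell$, so that $\E V_\infty=C\lambda^{\ell-\alpha}\E[f]_\infty$. Let $\sigma$ be the first time that $V$ exceeds $\lambda^\ell$. Then $\P\{\sigma<\infty\}\le C\lambda^{-\alpha}\E[f]_\infty$ and $V_\sigma\le2\lambda^\ell$. Denote by $N'_\sigma$ the integral $N'$ stopped at $\sigma$. We apply the Burkholder--Davis--Gundy inequality for each $\xi$, and then Minkowski's inequality in $L^{q/\ell}(\varrho)$:
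\[
	\E\|N'_\sigma\|_{L^q}^q\le C\,\E\int_S\Big(\sum_{s_i\le\sigma,\,w_i\le\lambda}k_i^\ell w_i^\ell\Big)^{q/\ell}\d\varrho
	\le C\,\E V_\sigma^{q/\ell}\le C\lambda^{q-\alpha}\E[f]_\infty.
\]
Another application of Markov's inequality completes the proof.
\end{proof}

Take $S$ to be a single point, and stop $f$ when $|f\cdot L|$ first reaches $\lambda$. This gives
\begin{equation}\label{max}
	\P\Big\{\sup_{t\ge0}|(f\cdot L)_t|\ge\lambda\Big\}\le C\lambda^{-\alpha}\E[f]_\infty.
\end{equation}
If $f$ vanishes up to a stopping time $\sigma$, then Lemma \ref{lem:upper} and \eqref{max} hold conditionally on $\cF_\sigma$, and $\lambda$ may be $\cF_\sigma$-measurable. To see this, apply them to $f\1_G/\lambda$ with $G\in\cF_\sigma$.

\section{The mass process}

A stochastic integral that is bounded below cannot have a large clock. The following is a stable analogue of Burkholder's weak-type inequality for the square function \cite{Burk}.

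\begin{proposition}\label{pr:mass}
Let $f$ be an integrand, $\tau$ a bounded stopping time, and $Z\ge0$ a random variable such that $(f\cdot L)_t\ge-Z$ for all $t\le\tau$. Then
\[
	\P\{[f]_\tau\ge\lambda^\alpha\}\le C\lambda^{-1}\E Z\qquad\text{for all $\lambda>0$}.
\]
\end{proposition}

\begin{proof}
Assume that $\E Z<\infty$. Let $X:=f\cdot L$ and $\sigma:=\inf\{t:|X_t|\ge\lambda\}$. Localization and Fatou's lemma give $\E X_{\sigma\wedge\tau}\le0$. Hence $\E|X_{\sigma\wedge\tau}|\le2\E Z$, and so $\P\{\sigma\le\tau\}\le2\E Z/\lambda$.

During $[0,\sigma\wedge\tau]$, a jump larger than $2\lambda$ can occur only at time $\sigma$. The number of such jumps is therefore at most $\1_{\{\sigma\le\tau\}}$. By \eqref{comp},
\[
	\alpha^{-1}(2\lambda)^{-\alpha}\E[f]_{\sigma\wedge\tau}\le\P\{\sigma\le\tau\}.
\]
The result follows, since $\P\{[f]_\tau\ge\lambda^\alpha\}\le\P\{\sigma\le\tau\}+\lambda^{-\alpha}\E[f]_{\sigma\wedge\tau}$.
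\end{proof}

We will use such tail bounds in integrated form. If $0\le Y\le\theta^\alpha$ and $\P\{Y\ge\lambda^\alpha\}\le A/\lambda$ for all $\lambda>0$, then
\begin{equation}\label{tail}
	\E Y^{\beta/\alpha}\le\frac{\beta}{\beta-1}\,\theta^{\beta-1}A\qquad\text{for every $\beta>1$}.
\end{equation}

Let $0\le\chi\in C_c^\infty(\R^d)$ equal $1$ near the origin, and use $\chi(\cdot/R)$ in \eqref{weak}. Up to time $T$, and until the total mass exceeds $n$, the stochastic integral is at least $-m\|\chi\|_\infty-C_\chi nTR^{-2}$. Apply Proposition \ref{pr:mass}, and let $R\to\infty$ and then $n\to\infty$. We find that
\begin{equation}\label{global}
	[u^\gamma]_T=\int_0^T\!\int_{\R^d}u^{\alpha\gamma}<\infty\qquad\text{a.s.\ for every $T$}.
\end{equation}
The same cutoffs now extend \eqref{weak} to bounded smooth $\psi$ with bounded derivatives.

Two choices of $\psi$ are important. First, $\psi=1$ shows that the total mass is a nonnegative local martingale. In particular it remains at zero once it gets there. Second, fix $T>0$ and a nonzero $\varphi\in C_c^\infty(\R^d)$ with $\varphi\ge0$. For $s\le T$ define
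\begin{equation}\label{Mgw}
	\varphi_s:=P_{T-s}\varphi,\qquad M_s:=\<u_s,\varphi_s\>,\qquad g:=\varphi_s u^\gamma,\qquad w:=\varphi_s u.
\end{equation}
Then $M=M_0+g\cdot L$ is a nonnegative local martingale on $[0,T]$. It follows that
\begin{equation}\label{first}
	\E u_T(A)\le\int_AP_T\mu(x)\,\d x\qquad\text{for all Borel sets $A$}.
\end{equation}

We next localize the mass. In the rest of this section, and in Proposition \ref{pr:local}, we fix $T>0$ and assume that
\begin{equation}\label{adm}
	T\ge4\qquad\text{or}\qquad\mu(B(0,2))=0.
\end{equation}
For $n\ge0$ let $r_n:=1+2^{-n}$, and define
\[
	D_n:=\big((T-r_n^2)_+,T\big)\times B(0,r_n),\qquad
	A_n(t):=\iint_{D_n\cap\{s\le t\}}u,\qquad Q_n(t):=\iint_{D_n\cap\{s\le t\}}u^{\alpha\gamma}.
\]
The processes $A_n$ and $Q_n$ are adapted, continuous, and nondecreasing. Choose smooth functions $\chi_n:[0,T]\times\R^d\to[0,1]$ that equal $1$ on $D_{n+1}$, vanish unless $s>T-r_n^2$ and $|y|<r_n$, and satisfy
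\[
	|\partial_s\chi_n|+|\Delta\chi_n|+|\nabla\chi_n|^2\le C4^n.
\]
By \eqref{adm}, we have $\<\mu,\chi_n(0,\cdot)\>=0$.

\begin{proposition}\label{pr:localmass}
For all $n\ge0$, $\lambda>0$, and stopping times $\tau\le T$,
\[
	\P\{Q_{n+1}(\tau)\ge\lambda^\alpha\}\le C4^n\lambda^{-1}\E A_n(\tau).
\]
\end{proposition}

\begin{proof}
Take $\psi=\chi_n$ in \eqref{weak}. The left side is nonnegative, so $(\chi_nu^\gamma\cdot L)_t\ge-C4^nA_n(\tau)$ for $t\le\tau$. Since $[\chi_nu^\gamma]_\tau\ge Q_{n+1}(\tau)$, Proposition \ref{pr:mass} applies.
\end{proof}

\begin{remark}\label{rm:Gauss}
From here on, the noise enters only through Lemma \ref{lem:upper}, Proposition \ref{pr:mass}, the scaling \eqref{scale}, and the absence of negative jumps. All four hold for Gaussian white noise with $d=1$ and $\alpha=2$. For Lemma \ref{lem:upper}, stop when $[f]$ reaches $\lambda^2$ and argue as for $N'$. For Proposition \ref{pr:mass}, use $\E[f]_{\sigma\wedge\tau}=\E X_{\sigma\wedge\tau}^2\le\lambda\E|X_{\sigma\wedge\tau}|$. So Theorems \ref{th:tails} and \ref{th:speed} hold for the equation of Mueller and Perkins \cite{MP92}, with $\kappa=(3-2\gamma)/(2-2\gamma)$.
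\end{remark}

\section{Improved integrability via interpolation}

This section contains two estimates that pass from the mass to the $L^q$ norm. The first is local. It bounds the $L^1$ norm of $u$ by the clock, provided that both are small on a slightly larger cylinder. Define
\[
	\nu:=\max(1,\alpha\gamma).
\]

\begin{proposition}\label{pr:local}
There is a constant $c_1>0$ with the following property. If $n\ge0$ and $\tau\le T$ is a stopping time such that $A_{n+1}(\tau)\le c_12^{-(d+2)n}$ and $Q_{n+1}(\tau)\le1$ a.s., then
\[
	\E A_{n+3}(\tau)\le C\,\E\big(Q_{n+1}(\tau)^{1/\nu}\big).
\]
\end{proposition}

\begin{proof}
Write $D:=D_{n+3}\cap\{s<\tau\}$, $Q:=Q_{n+1}(\tau)$, and $u=\min(u,1)+(u-1)_+$. Since $\min(u,1)^\nu\le u^{\alpha\gamma}$, H\"older's inequality gives
\begin{equation}\label{low}
	\iint_D\min(u,1)\le CQ^{1/\nu}.
\end{equation}

For the other term, fix $(t,x)\in D_{n+3}$ and $\varepsilon\in(0,1)$. We apply \eqref{weak} on $[0,t]$ to
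\[
	\psi_s(y):=\chi_{n+1}(s,y)\,p_{t+\varepsilon-s}(x-y).
\]
The second factor solves the backward heat equation. Therefore every term of $(\partial_s+\Delta)\psi$ contains a derivative of $\chi_{n+1}$, and vanishes outside $D_{n+1}\setminus D_{n+2}$ for $0<s\le t$. On that set, either $t-s\ge2^{-n-2}$ or $|x-y|\ge2^{-n-3}$. Lemma \ref{lem:off} yields $|(\partial_s+\Delta)\psi|\le C2^{(d+2)n}$.

If $c_1$ is small enough, then on $\{t<\tau\}$ the drift term in \eqref{weak} is at most $1/2$. On that event,
\[
	P_\varepsilon\big(\chi_{n+1}(t,\cdot)u_t\big)(x)\le\tfrac12+N_\varepsilon(t,x),\qquad
	N_\varepsilon(t,x):=\int_{(0,t]\times\R^d}p_{t+\varepsilon-s}(x-y)f(s,y)\,L(\d s\,\d y),
\]
where $f:=\chi_{n+1}u^\gamma\1_{\{s\le\tau\}}$. Note that $[f]_\infty\le Q$. By \eqref{pq}, the kernel $\1_{\{s\le t\}}p_{t+\varepsilon-s}(x-y)$ has norm at most $C$ in $L^q(D_0,\d t\,\d x)$. Lemma \ref{lem:upper} shows that $Y:=\|N_\varepsilon\|_{L^q(D_0)}$ satisfies $\P\{Y>\lambda\}\le C\lambda^{-\alpha}\E Q$.

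We have $(a-\frac12)_+\le\min(|a|,2^q|a|^q)$ for all real $a$. Since $1<\alpha<q$, it follows that
\[
	\E\iint_{D_0}\big(N_\varepsilon-\tfrac12\big)_+\le C\,\E\min(Y,Y^q)
	\le C\,\E Q\,\Big(\int_0^1\lambda^{q-1-\alpha}\,\d\lambda+\int_1^\infty\lambda^{-\alpha}\,\d\lambda\Big)\le C\,\E Q.
\]
As $\varepsilon\downarrow0$ along a sequence, $P_\varepsilon(\chi_{n+1}u_t)(x)\to u(t,x)$ for almost every $(t,x)\in D_{n+3}$. Fatou's lemma gives $\E\iint_D(u-1)_+\le C\,\E Q$. We add this to \eqref{low} and use $Q\le Q^{1/\nu}$.
\end{proof}

The second estimate concerns the weighted density $w$ of \eqref{Mgw}, whose mass is $M$. Here $T>0$ is arbitrary. The constant $K_h$ is that of Lemma \ref{lem:bridge}. It does not depend on $T$ or $\varphi$, and $K_h\to0$ as $h\downarrow0$.

\begin{proposition}\label{pr:weighted}
Let $h>0$, and let $\sigma\le\tau\le T$ be stopping times with $\tau\le\sigma+h$. For every $\cF_\sigma$-measurable $\lambda>0$,
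\[
	\P\Big(\|w\|_{L^q((\sigma,\tau)\times\R^d)}>K_h(M_\sigma+\lambda)\ \Big|\ \cF_\sigma\Big)
	\le C\lambda^{-\alpha}\,\E\big([g]_\tau-[g]_\sigma\mid\cF_\sigma\big).
\]
\end{proposition}

\begin{proof}
Let $b(s,y;t,x):=p_{t-s}(x-y)\varphi_t(x)/\varphi_s(y)$ for $s<t<T$. Fix $\varepsilon>0$, $t<T-\varepsilon$, and $x\in\R^d$. Apply \eqref{weak} to $\psi_s(y)=p_{t+\varepsilon-s}(x-y)$ between the times $\sigma$ and $t$, and multiply by $\varphi_{t+\varepsilon}(x)$. On $\{\sigma<t<\tau\}$ we obtain
\begin{align*}
	\varphi_{t+\varepsilon}(x)P_\varepsilon u_t(x)
	&=\int b(\sigma,y;t+\varepsilon,x)\,\varphi_\sigma(y)\,u_\sigma(\d y)\\
	&\quad+\int k(s,y;t,x)\,g(s,y)\1_{\{\sigma<s\le\tau\}}\,L(\d s\,\d y),
\end{align*}
where
\[
	k(s,y;t,x):=b(s,y;t+\varepsilon,x)\,\1_{\{\sigma<s\le t<(\sigma+h)\wedge(T-\varepsilon)\}}.
\]
Take $L^q$ norms in $(t,x)$ over $(\sigma,\tau\wedge(T-\varepsilon))\times\R^d$. By Lemma \ref{lem:bridge} and Minkowski's inequality, the first term on the right has norm at most $K_hM_\sigma$. By the same lemma, the predictable kernel $k$ satisfies the hypotheses of Lemma \ref{lem:upper} with $K=K_h$.

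This proves the asserted bound with $\varphi_{t+\varepsilon}P_\varepsilon u_t$ in place of $w$. That function tends to $w$ almost everywhere as $\varepsilon\downarrow0$. We conclude by Fatou's lemma, first in $(t,x)$ and then in $\omega$.
\end{proof}

\section{Local extinction and local survival}

In this section $\gamma<1$. We say that $u$ \emph{charges} a set $I\times B$ if $u_s(B)>0$ for some $s\in I\cap[0,\infty)$. The following is our main estimate.

\begin{proposition}\label{pr:extinct}
Let $T,r>0$ and $x\in\R^d$. If $T\ge4r^2$ or $\mu(B(x,2r))=0$, then
\[
	\P\big\{u\text{ charges }[T-r^2,T)\times B(x,r)\big\}
	\le Cr^{-\kappa-2}\int_{(T-4r^2)_+}^T\int_{B(x,2r)}P_s\mu(y)\,\d y\,\d s.
\]
\end{proposition}

\begin{proof}
By \eqref{scale} we may assume that $r=1$ and $x=0$, so that \eqref{adm} holds. By \eqref{first}, it is enough to bound the probability by $C\,\E A_0(T)$.

Since $\gamma<1$, the number $\eta:=\alpha/\nu-1$ is positive. Fix $\Lambda\ge2^{d+2}$ with $\Lambda^\eta\ge4$, and set
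\[
	\theta_n:=\delta\Lambda^{-n},
\]
where $0<\delta\le\min(c_1,1)$ will be chosen below. Given an integer $N\ge1$, define
\[
	\tau:=T\wedge\inf\big\{t:\ A_n(t)\ge\theta_n\text{ for some }0\le n\le N,
	\text{ or }Q_n(t)\ge\theta_n^\alpha\text{ for some }1\le n\le N\big\},
\]
and put $a_n:=\E A_n(\tau)$.

Let $0\le n<N$. By continuity, $A_{n+1}(\tau)\le\theta_{n+1}$ and $Q_{n+1}(\tau)\le\theta_{n+1}^\alpha$. So Proposition \ref{pr:local} applies. We combine it with Proposition \ref{pr:localmass} and with \eqref{tail} for $\beta=\alpha/\nu$:
\[
	a_{n+3}\le C\,\E\big(Q_{n+1}(\tau)^{1/\nu}\big)\le C4^n\theta_{n+1}^\eta a_n\le C\delta^\eta a_n.
\]
The last constant does not depend on $\delta$, $n$, or $N$. Choose $\delta$ so that $C\delta^\eta\le(8\Lambda)^{-3}$. Since $a_2\le a_1\le a_0$, we obtain
\begin{equation}\label{decay}
	a_n\le(8\Lambda)^{2-n}a_0\qquad[0\le n\le N].
\end{equation}

Suppose that $A_n(T)\ge\theta_n$ for some $n\le N$. Then one of the finitely many processes in the definition of $\tau$ equals its threshold at time $\tau$. By Markov's inequality, Proposition \ref{pr:localmass}, and \eqref{decay}, this has probability at most
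\[
	\sum_{n=0}^N\frac{a_n}{\theta_n}+C\sum_{n=0}^{N-1}\frac{4^na_n}{\theta_{n+1}}
	\le Ca_0\sum_{n\ge0}2^{-n}\le C\,\E A_0(T).
\]
Now let $N\to\infty$. Outside an event of probability at most $C\,\E A_0(T)$, we have $A_n(T)<\theta_n$ for every $n$. In that case $u=0$ almost everywhere on $((T-1)_+,T)\times B(0,1)$. By right continuity, $u_s(B(0,1))=0$ for every $s\in[(T-1)_+,T)$.
\end{proof}

We now prove a converse. Fix once and for all a smooth function $\varphi$ with $\1_{B(0,1/2)}\le\varphi\le\1_{B(0,1)}$, and define
\[
	z(r,x):=r^{-\kappa}\int\varphi\Big(\frac{y-x}{r}\Big)P_{r^2}\mu(y)\,\d y.
\]

\begin{proposition}\label{pr:survive}
For all $r>0$ and $x\in\R^d$, with $z=z(r,x)$,
\[
	\P\{u_{r^2}(B(x,r))=0\}\le Cz^{-\alpha(1-\gamma)}\qquad\text{and}\qquad
	\P\{u_{r^2}(B(x,r))>0\}\ge c\min(1,z).
\]
\end{proposition}

\begin{proof}
By \eqref{scale} we may assume that $r=1$ and $x=0$. Use the notation \eqref{Mgw} with $T=1$. Then $M_0=z$, and $M_1>0$ implies $u_1(B(0,1))>0$. For $\theta>0$ let
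\[
	\tau:=1\wedge\inf\{s:[g]_s\ge\theta^\alpha\}.
\]
We have $g^\alpha=\varphi_s^{\alpha(1-\gamma)}w^{\alpha\gamma}$, and every positive power of $\varphi_s(y)$ is integrable over $(0,1)\times\R^d$. Since $q>\alpha\gamma$, H\"older's inequality gives $[g]_\tau\le C\|w\|_{L^q((0,\tau)\times\R^d)}^{\alpha\gamma}$. So this norm is at least $c\theta^{1/\gamma}$ on $\{\tau<1\}$. By Proposition \ref{pr:weighted} with $\sigma=0$ and $h=1$, there is a constant $C_2$ such that
\begin{equation}\label{tau}
	\P\{\tau<1\}\le C\theta^{-\alpha/\gamma}\E[g]_\tau\qquad\text{whenever }\theta^{1/\gamma}\ge C_2z.
\end{equation}

Take $\theta=(C_2z)^\gamma$. By \eqref{tau}, \eqref{max}, and the bound $[g]_\tau\le\theta^\alpha$,
\[
	\P\{M_1=0\}\le\P\{\tau<1\}+\P\{|M_\tau-z|\ge z\}\le Cz^{-\alpha}\theta^\alpha\le Cz^{-\alpha(1-\gamma)}.
\]
This proves the first assertion. It also proves the second when $z$ exceeds a large constant $z_0$.

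Suppose now that $z\le z_0$, and let $\theta$ be a large constant. Since $g\cdot L\ge-z$, Proposition \ref{pr:mass} and \eqref{tail} give $\E[g]_\tau\le C\theta^{\alpha-1}z$. By \eqref{max}, $\sup_{s\le\tau}M_s$ is integrable, and hence $\E M_\tau=z$. Also by \eqref{max},
\[
	\E(M_\tau-z-\lambda)_+\le C\lambda^{1-\alpha}\E[g]_\tau\le C(\theta/\lambda)^{\alpha-1}z.
\]
This is at most $z/2$ for $\lambda=C_3\theta$, where $C_3$ does not depend on $\theta$. Therefore
\[
	z=\E M_\tau\le(z+C_3\theta)\,\P\{M_\tau>0\}+\tfrac12z.
\]
If $C_3\theta\ge z_0$ and $\theta^{1/\gamma}\ge C_2z_0$, then this and \eqref{tau} yield
\[
	\P\{M_1>0\}\ge\P\{M_\tau>0\}-\P\{\tau<1\}\ge\frac z\theta\Big(\frac1{4C_3}-C\theta^{-\alpha(1-\gamma)/\gamma}\Big).
\]
The expression in parentheses is positive when $\theta$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{th:tails}}

We first sum Proposition \ref{pr:extinct} over space. For $\rho>0$, the balls $B(x,\rho)$ with $x\in(\rho/\sqrt d)\Z^d$ cover $\R^d$, and their doubles have bounded overlap. Given $F\subset\R^d$, let $F'$ be its open $3\rho$-neighborhood. Let $\mathcal N(T,\rho,F)$ be the number of these balls that meet $F$ and for which $u$ charges $[T-\rho^2,T)\times B(x,\rho)$. Then
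\begin{equation}\label{count}
	\E\,\mathcal N(T,\rho,F)\le C\rho^{-\kappa}\sup_{0<s\le T}\int_{F'}P_s\mu\le Cm\rho^{-\kappa}
	\qquad\text{if $T\ge4\rho^2$ or $\mu(F')=0$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:tails}: Upper bounds]
Take $F=\R^d$, $\rho=r/2$, and $T=r^2+\rho^2$ in \eqref{count}. We get $\P\{u_{r^2}\ne0\}\le Cmr^{-\kappa}$ for every finite $\mu$. Since the total mass is absorbed at zero, this bounds $\P\{\zeta>r^2\}$.

Next take $F=\{|x|\ge r\}$ and $\rho=r/8$, so that $\mu(F')=0$. If $R_\infty>r$ and $\zeta\le r^2$, then $\mathcal N(j\rho^2,\rho,F)\ge1$ for some $j\in\{1,\dots,65\}$. So \eqref{count} gives $\P\{R_\infty>r\}\le Cmr^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}: Lower bounds]
Choose $x$ with $|x|=2r$. Since $\mu$ is supported in $\{|y|\le r/2\}$, we have $z(r,x)\ge cmr^{-\kappa}$. If $u_{r^2}(B(x,r))>0$, then $R_\infty>r$, and $\zeta>r^2$ by right continuity. Now apply Proposition \ref{pr:survive}.
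\end{proof}

\section{Proof of Theorem \ref{th:speed}}

Write $H(t):=\sqrt{t\log(1/t)}$. In this section, $o(1)$ refers to $t\downarrow0$.

Let $v>\sqrt{2\kappa}$. Apply \eqref{count} with $T=t$, $\rho=\sqrt t$, and $F=\{|x|\ge vH(t)\}$. For small $t$ the set $F'$ does not contain the origin, and
\[
	\P\{R_s>vH(t)\text{ for some }s<t\}\le Cmt^{-\kappa/2}\int_{|y|\ge vH(t)-3\sqrt t}p_t(y)\,\d y
	=t^{(v^2-2\kappa)/4+o(1)}.
\]

Let $0<v<\sqrt{2\kappa}$, and choose $x$ with $|x|=vH(t)+\sqrt t$. Then $z(\sqrt t,x)=t^{-(2\kappa-v^2)/4+o(1)}$. Proposition \ref{pr:survive} gives
\[
	\P\{R_t<vH(t)\}\le t^{\alpha(1-\gamma)(2\kappa-v^2)/4+o(1)}.
\]

For every $\varepsilon>0$, both bounds are summable along $t_n=\e^{-\varepsilon n}$. We apply the Borel--Cantelli lemma, use the monotonicity of $R$ between consecutive $t_n$, and let $v\to\sqrt{2\kappa}$. This shows that a.s.\ every limit point of $R_t/H(t)$ lies in $[\e^{-\varepsilon/2}\sqrt{2\kappa},\,\e^{\varepsilon/2}\sqrt{2\kappa}]$. Let $\varepsilon\downarrow0$ to finish.\qed

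\section{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}: The case $\gamma<1$]
Theorem \ref{th:tails} shows that $\zeta<\infty$ a.s., and that $R_\infty<\infty$ a.s.\ if $\mu$ has compact support. Given $t>0$, put $\rho=\sqrt t/2$. By \eqref{count}, $\mathcal N(j\rho^2,\rho,\R^d)$ is a.s.\ finite for every integer $j\ge5$. The corresponding time intervals cover $[t,\infty)$, and only finitely many of them meet $[0,\zeta]$. So $\bigcup_{s\ge t}\supp u_s$ is a.s.\ bounded. It suffices to know this for rational $t$.
\end{proof}

For $\gamma\ge1$ we need a lower bound for the martingale $M$ of \eqref{Mgw}. For an integer $n\ge1$ let
\[
	\vartheta:=T\wedge\inf\{t:[u^\gamma]_t\ge n\}.
\]

\begin{lemma}\label{lem:halve}
Let $\gamma\ge1$. There is a number $h>0$, depending on $n$ but not on $T$ or $\varphi$, such that for all integers $j\ge k\ge T/h$,
\[
	\P\{M_s\le2^{-j}M_0\text{ for some }s\le\vartheta\}\le(2j)^k2^{-j}.
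\]
\end{lemma}

\begin{proof}
Let $\sigma\le\vartheta$ be a stopping time, and work conditionally on $\cF_\sigma$, on the event $\{M_\sigma>0\}$. Given $\varepsilon,h>0$, define
\[
	\tau:=(\sigma+h)\wedge\vartheta\wedge\inf\big\{s\ge\sigma:\ [g]_s-[g]_\sigma\ge\varepsilon M_\sigma^\alpha\ \text{ or }\ |M_s-M_\sigma|\ge\tfrac12M_\sigma\big\}.
\]
All norms below are over $(\sigma,\tau)\times\R^d$. By \eqref{max} and Proposition \ref{pr:weighted}, the event
\[
	G:=\Big\{\sup_{\sigma\le s\le\tau}|M_s-M_\sigma|<\tfrac12M_\sigma,\quad\|w\|_{L^q}\le2K_hM_\sigma\Big\}
\]
has conditional probability at least $1-C\varepsilon$. Fix $\varepsilon$ so that $C\varepsilon\le1/2$.

We have $g^\alpha=w^\alpha u^{\alpha(\gamma-1)}$ and $\|w\|_{L^1}=\int_\sigma^\tau M_s\,\d s\le2hM_\sigma$. Apply H\"older's inequality, and then interpolate $L^{\alpha\gamma}$ between $L^1$ and $L^q$. On $G$ this gives
\[
	([g]_\tau-[g]_\sigma)^{1/\alpha}\le\|w\|_{L^{\alpha\gamma}}\|u\|_{L^{\alpha\gamma}}^{\gamma-1}
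	\le n\big(\|w\|_{L^1}+\|w\|_{L^q}\big)\le2n(h+K_h)M_\sigma.
\]
Choose $h$ so that $2n(h+K_h)<\varepsilon^{1/\alpha}$. Then, on $G$, we must have $\tau=(\sigma+h)\wedge\vartheta$. So with conditional probability at least $1/2$, the process $M$ stays above $M_\sigma/2$ on $[\sigma,(\sigma+h)\wedge\vartheta]$.

Now let $\sigma_i:=\inf\{s\le\vartheta:M_s\le2^{-i}M_0\}$, with $\inf\varnothing=\infty$. Since $M$ has no negative jumps, $M_{\sigma_i}=2^{-i}M_0$ on $\{\sigma_i<\infty\}$. On that event we have shown that
\[
	\P(\sigma_{i+1}\le\sigma_i+h\mid\cF_{\sigma_i})\le\tfrac12.
\]
If $\sigma_j<\infty$, then at most $k$ of the $j$ increments $\sigma_{i+1}-\sigma_i$ exceed $h$. A union bound gives $\P\{\sigma_j<\infty\}\le\binom jk2^{-(j-k)}\le(2j)^k2^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: The case $\gamma\ge1$]
Fix a ball $B=B(x_0,2\rho)$, times $0<t_0<t_1$, and an integer $n\ge1$. In this proof, constants may depend on these and on $\mu$. Let $E$ be the event that
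\[
	[u^\gamma]_{t_1+1}<n,\qquad\sup_{s\le t_1+1}u_s(\R^d)\le n,\qquad\text{and}\qquad u_t(B)=0\text{ for some }t\in[t_0,t_1].
\]
By \eqref{global}, and because countably many choices of these parameters suffice, it is enough to prove that $\P(E)=0$.

Choose $\varphi$ in \eqref{Mgw} with support in $B(x_0,\rho)$, and write $M^T$ for the martingale with terminal time $T$. Then $M^T_0\ge c$ for all $T\in[t_0,t_1+1]$. Let $\delta\in(0,1)$. On $E$, take $t\in[t_0,t_1]$ with $u_t(B)=0$, and let $T$ be the multiple of $\delta$ in $[t,t+\delta)$. For this $T$ we have $\vartheta=T$, and
\[
	M^T_t\le n\sup_{y\notin B}P_{T-t}\varphi(y)\le C\e^{-c/\delta}.
\]
So for small $\delta$ we have $M^T_t\le2^{-j}M^T_0$, where $j=\lfloor c'/\delta\rfloor$ and $c'>0$ is a constant. There are at most $C/\delta$ possible values of $T$. Lemma \ref{lem:halve} with $k=\lceil(t_1+1)/h\rceil$ yields
\[
	\P(E)\le C\delta^{-1}(2j)^k2^{-j},
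\]
and this tends to zero as $\delta\downarrow0$.
\end{proof}

\appendix
\section{The heat kernel}

Put $a:=d(q-1)/2$. By \eqref{q}, we have $0<a<1$. Since $p_t$ is a probability density that is bounded by $(4\pi t)^{-d/2}$,
\begin{equation}\label{pq}
	\int_{\R^d}p_t(x)^q\,\d x\le t^{-a}.
\end{equation}

\begin{lemma}\label{lem:off}
If $\max(\sqrt t,|x|)\ge\rho$, then $p_t(x)\le C\rho^{-d}$ and $|\nabla p_t(x)|\le C\rho^{-d-1}$.
\end{lemma}

\begin{proof}
Both functions are bounded on $\{\max(\sqrt t,|x|)\ge1\}$, and $p_t(x)=\rho^{-d}p_{t/\rho^2}(x/\rho)$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $\varphi_s$ be as in \eqref{Mgw}, and $b(s,y;t,x):=p_{t-s}(x-y)\varphi_t(x)/\varphi_s(y)$ for $s<t<T$. Then
\[
	b(s,y;t,x)\le\Big(\frac1{t-s}+\frac1{T-t}\Big)^{d/2}.
\]
Moreover, for every interval $I\subset(s,T)$ of length at most $h$,
\[
	\|b(s,y;\cdot,\cdot)\|_{L^q(I\times\R^d)}\le K_h:=\Big(\frac{2h^{1-a}}{1-a}\Big)^{1/q}.
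\]
\end{lemma}

\begin{proof}
Define $v$ by $v^{-1}=(t-s)^{-1}+(T-t)^{-1}$. Completing the square gives
\[
	p_{t-s}(x-y)\,p_{T-t}(z-x)\le v^{-d/2}p_{T-s}(z-y).
\]
Integration against $\varphi(z)\,\d z$ proves the first bound. By the semigroup property, $b(s,y;t,\cdot)$ is a probability density. Hence
\[
	\int b(s,y;t,x)^q\,\d x\le v^{-a}\le(t-s)^{-a}+(T-t)^{-a}.
\]
Integrate this over $t\in I$.
\end{proof}

\end{document}
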